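\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{A Critical Budget for the Support of Capacity-Achieving Distributions in Additive Noise Channels with Input Cost Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask when the capacity-achieving input of the channel $Y=f(X)+N$, under an average cost constraint, has a bounded support. The known general criteria require the cost to be of a strictly larger or strictly smaller order than the logarithm of the inverse noise density. We give an exact criterion for all growth rates of the cost at which capacity is finite. The tails of the noise and of the cost determine an explicit number $\rho$. The optimal input is compactly supported below the budget at which the slope of the capacity-cost function crosses $\rho$, and it is unbounded above that budget. This holds in any dimension for noise with (radially) monotone tails, however fast they decay, and for noise whose log-density is insensitive to bounded shifts. For the usual types of tails we also decide the critical budget itself, up to one numerical tie.

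Some regularity of the tails is necessary: we construct a power-constrained linear channel whose optimal input is unbounded at one budget and bounded at all large budgets. We apply the results to Gaussian mixtures, generalized Gaussians and heavy-tailed noise.
\end{abstract}

\section{Introduction}

A system designer who wishes to operate near capacity needs to know whether optimal signaling uses arbitrarily large amplitudes. Over the power-constrained Gaussian channel it does~\cite{Shannon}. For most other channels the optimal input has no closed form, and the answer has to be read from the optimality conditions. We study the question for the memoryless model
\begin{equation}\label{eq:channel}
Y=f(X)+N,\qquad \E[c(X)]\le A,
\end{equation}
where the noise $N$ has a Probability Density Function (PDF) $p$ and is independent of $X$. We call $c$ the cost and $A$ the budget.

Earlier work may be grouped as follows.
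\begin{itemize}
\item \underline{\em Peak constraints}: The support is then bounded by assumption. Smith~\cite{Smith} and Tchamkerten~\cite{Tch} showed that it is finite for Gaussian noise and for a class of analytic noise PDFs.

\item \underline{\em Costs away from the cut-off rate}: Das~\cite{Das} related boundedness to the noise tail under a power constraint. Fahs and Abou-Faycal~\cite{FA} treated general scalar channels with super-logarithmic costs. For monotone tails obeying a growth condition, they proved that the support is bounded if $c(x)=\omega(\ln[1/p(f(x))])$ and unbounded if $c(x)=o(\ln[1/p(f(x))])$. For other tails, $p$ is replaced by monotone envelopes. Costs of the same order as this ``cut-off'' rate are left open there, although the authors argue that these are the natural measures of signal strength.

\item \underline{\em Individual channels at the cut-off rate}: Unbounded optimal inputs are known explicitly for Gaussian noise~\cite{Shannon}, exponential noise~\cite{AV} and, at one particular budget, Cauchy noise~\cite{FAC}. The work closest to ours is that of Lee~\cite{Lee}, on planar normal inverse Gaussian noise with the cost $|x|$. Lee proved that the support changes from bounded to unbounded at the budget where the slope of capacity equals the exponential rate of the noise tail. The proof uses the fact that $\ln p$ is Lipschitz for that noise.
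\end{itemize}

Our contributions are the following.
\begin{itemize}
\item[1-] Theorems~\ref{th:main} and~\ref{th:converse} show that a transition of the kind found in~\cite{Lee} is the general rule. For every regular noise (Section~\ref{sc:assume}) there is a critical budget $A^*\in[0,\infty]$, given by~\eqref{eq:rho} and~\eqref{eq:Astar}, below which the support is compact and above which it is unbounded. The boundedness theorems of~\cite{FA} are the cases $A^*=\infty$ and $A^*=0$. We need no growth condition on the noise, and we allow vector channels and logarithmic costs.

\item[2-] Theorem~\ref{th:critical} treats $A=A^*$, where both outcomes occur. The answer is complete for tails lighter than exponential. For exponential and heavier tails it is complete unless a certain constant is exactly zero.

\item[3-] Theorem~\ref{th:counter} shows that the threshold law is false for general noise, even under all the hypotheses of~\cite{FA}.

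\item[4-] Theorem~\ref{th:finite} extends finiteness of the support, for analytic channels, to all $A<A^*$. Section~\ref{sc:apps} settles the cut-off case for three standard noise families.
\end{itemize}

As in~\cite{ATS,Das,FA,Lee}, we compare the growth of the two sides of the Karush-Kuhn-Tucker (KKT) condition. The main new estimate is Lemma~\ref{le:key}: far from the origin, an unbounded input fills the tail of the output at least as well as any bounded input does.

Section~\ref{sc:model} describes the model, Section~\ref{sc:prelim} proves the basic bounds and Section~\ref{sc:kkt} establishes the optimality conditions. The main results are in Section~\ref{sc:main} and the applications in Section~\ref{sc:apps}. Section~\ref{sc:conc} concludes.

\section{The Channel Model}\label{sc:model}

The input of~\eqref{eq:channel} takes values in a closed unbounded subset $\X$ of a Euclidean space, and $Y,N\in\R^d$. We write $\hat y=y/|y|$. For an input distribution $F$, let $I(F)$ be the mutual information in nats, and call $\E_F[c(X)]$ the cost of $F$. Let
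\[
C(A)=\sup\{I(F):\E_F[c(X)]\le A\}.
\]
An input that attains this supremum is \emph{optimal at $A$}.

\subsection{Assumptions}\label{sc:assume}

The following hold throughout.
\begin{itemize}
\item[A1-] The function $f:\X\to\R^d$ is continuous, and $|f(x)|\to\infty$ as $|x|\to\infty$.
\item[A2-] The cost $c:\X\to[0,\infty)$ is lower semi-continuous, and $c(x)\to\infty$ as $|x|\to\infty$. There is a point $x_0$ with $c(x_0)=0$, and we normalize $f(x_0)=0$.
\item[A3-] The PDF $p$ is bounded, and $\E\ln(1+|N|)<\infty$.
\item[A4-] $C(A)<\infty$ for all $A$.
\end{itemize}
Comparing with a PDF proportional to $(1+|y|)^{-d-\epsilon}$ shows that $h(N)$ is finite and that, for every $\epsilon>0$,
\begin{equation}\label{eq:logbound}
I(F)\le(d+\epsilon)\,\E_F\ln(1+|f(X)|)+K_\epsilon .
\end{equation}
Hence A4 holds whenever $c(x)=\Omega(\ln|f(x)|)$.

Let $m=\sup p$ and $p_s=p(\cdot-s)$, and define
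\[
L(y)=\ln\frac{m}{p(y)}\in[0,\infty],\qquad H=\E L(N)<\infty,\qquad D(s)=D(p_s\|p)=\E L(s+N)-H .
\]
The next three conditions are assumed only where stated.
\begin{itemize}
\item[M-] \underline{Monotone tails.} There is $K\ge1$ such that $p(y')\le Kp(y)$ whenever $y$ lies between $0$ and $y'$ (if $d=1$), or whenever $|y|\le|y'|$ (if $d\ge2$).
\item[S-] \underline{Shift-insensitive tails.} $L$ is locally bounded, and $\sup_{|u|\le1}|L(y+u)-L(y)|=o(L(y))$ as $|y|\to\infty$.
\item[G-] \underline{Moderate growth.} $L$ is locally bounded, and $L(y+z)\le\kappa\,(1+L(y)+L(z))$ for some $\kappa$ and all $y,z$.
\end{itemize}
We call the noise \emph{regular} if it satisfies M or S. For $d=1$, condition M covers every unimodal PDF with its mode at the origin, including those that vanish outside an interval. It also covers every positive continuous PDF with eventually monotone tails. Condition S needs neither monotonicity nor isotropy; for example, it covers all finite mixtures of non-degenerate Gaussian vectors. Condition G is the analogue of condition C7 of~\cite{FA}.

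\subsection{The critical budget}

For $B>0$ define
\begin{gather*}
L_B(y)=\inf_{|u|<B}L(y-u),\qquad \Lambda_B(s)=\E L_B(s+N),\\
\bar L_B(y)=\sup_{|u|<B}L(y-u),\qquad \bar\Lambda_B(s)=\E\bar L_B(s+N),
\end{gather*}
and
\begin{equation}\label{eq:rho}
\rho=\inf_{B>0}\ \limsup_{|x|\to\infty}\frac{\Lambda_B(f(x))}{c(x)},\qquad
\bar\rho=\sup_{B>0}\ \limsup_{|x|\to\infty}\frac{\bar\Lambda_B(f(x))}{c(x)} .
\end{equation}
Then $0\le\rho\le\bar\rho\le\infty$. Adding a constant vector to $f$ or to $N$ changes neither these numbers nor the optimal inputs.

The function $C$ is concave and non-decreasing. It is also unbounded, as one sees by applying Fano's inequality to many equiprobable inputs with widely separated images. Its right derivative $C'$ is therefore positive and non-increasing. By~\eqref{eq:logbound},
\begin{equation}\label{eq:nuinf}
\nu_\infty:=\lim_{A\to\infty}C'(A)\le d\,\limsup_{|x|\to\infty}\frac{\ln|f(x)|}{c(x)} .
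\end{equation}
With the convention $\sup\emptyset=0$, the \emph{critical budget} is
\begin{equation}\label{eq:Astar}
A^*=\sup\{A>0:\ C'(A)>\rho\}.
\end{equation}

\section{Preliminaries}\label{sc:prelim}

For an input $F$ let
\[
q_F(y)=\int p(y-f(x))\,dF(x),\qquad g_F=\ln\frac{m}{q_F}\ge0,\qquad i(s;F)=\E\, g_F(s+N).
\]
Then $D(p_s\|q_F)=i(s;F)-H$, and by Tonelli's theorem
\begin{equation}\label{eq:Iq}
I(F)=\int i(f(x);F)\,dF(x)-H=\int q_F\,g_F\,dy-H .
\end{equation}

\subsection{Bounds on the output PDF}

\begin{lemma}\label{le:basic}
Let $F$ be any input. If $F(U)>0$, then
\begin{equation}\label{eq:gU}
g_F(y)\le\ln\frac1{F(U)}+\sup_{x\in U}L(y-f(x)).
\end{equation}
Consequently $i(s;F)\le\bar\Lambda_B(s)+\ln2$ for some $B$ and all $s$. If $F$ is compactly supported, then also $i(s;F)\ge\Lambda_B(s)$ for some $B$ and all $s$.
\end{lemma}

\begin{IEEEproof}
Restricting the integral that defines $q_F$ to $U$ gives~\eqref{eq:gU}. For the upper bound on $i$, take $U=\{|f|<B\}$ with $F(U)\ge1/2$. If $|f(X)|<B$ almost surely, then $q_F\le me^{-L_B}$, which gives the lower bound.
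\end{IEEEproof}

In most examples $\rho$ can be read directly from the PDF.

\begin{lemma}\label{le:rho}
Let $\ell=\limsup_{|x|\to\infty}L(f(x))/c(x)$.
\begin{itemize}
\item[(a)] Under S, $\rho=\bar\rho=\limsup_{|x|\to\infty}D(f(x))/c(x)$.
\item[(b)] Under G, $\ell/(2\kappa)\le\rho\le\kappa\ell$.
\item[(c)] Under S and G, $\rho=\ell$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) Iterating S gives $\bar L_B\le(1+\epsilon)L_B+K_{B,\epsilon}$ for all $B,\epsilon>0$. Since $\Lambda_B\le D+H\le\bar\Lambda_B$, the claim follows.

(b) First, $\Lambda_B(s)\le\E L(s+N)\le\kappa(1+L(s)+H)$. Second, $L(s)\le\kappa(1+L(s+N-u)+L(u-N))$. Choose $r$ with $\Pr(|N|\le r)\ge1/2$. On this event $L(u-N)$ is bounded for $|u|<B$, so $\Lambda_B(s)\ge L(s)/(2\kappa)-O(1)$.

(c) Under S we have $L(s)\to\infty$; otherwise $p$ would be bounded below on infinitely many disjoint unit balls. The ratio $L(s+N)/L(s)$ tends to $1$ by S, and is eventually at most $\kappa(2+L(N))$ by G. Dominated convergence gives $D(s)\sim L(s)$, and (a) applies.
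\end{IEEEproof}

\subsection{A bound on $i(s;F)$ for unbounded inputs}

When the noise decays very fast, $\bar\Lambda_B$ can be far larger than $\Lambda_B$. The next lemma shows that for an unbounded input the smaller of the two is nevertheless an upper bound, for every $B$.

\begin{lemma}\label{le:key}
Assume M. Let $F$ satisfy $i(f(x);F)<\infty$ for all $x\in\X$. Let $x_n$ be points of the support of $F$ such that $|x_n|\to\infty$ and the vectors $s_n=f(x_n)$ satisfy $\hat s_n\to\theta$. Then for all $B,\epsilon>0$,
\[
i(s_n;F)\le(1+\epsilon)\Lambda_B(s_n)+O(1)\qquad\text{as }n\to\infty .
\]
If $d=1$, or if G holds, one may take $\epsilon=0$.
\end{lemma}

\begin{IEEEproof}
We will fix an index $k$, and let $U$ be a neighborhood of $x_k$ on which $|f-s_k|<1$. Then $F(U)>0$. Put $K_1=\ln(K/F(U))$. Below, $u$ ranges over $f(U)$ and $v$ over $\{|v|<B\}$. Recall that $i(s;F)=\int p(y-s)g_F(y)\,dy$.

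\emph{The case $d=1$.} By symmetry assume $\theta=1$. Choose $k$ with $s_k>B+1$, and then $l$ with $s_l\ge s_k+1$.

For $y\ge s_l$ we have $0\le y-u\le y-v$. By M and~\eqref{eq:gU}, $g_F(y)\le L_B(y)+K_1$.

For $y<s_l$ and $s_n\ge s_l$ we have $y-s_n\le y-s_l\le0$, so $p(y-s_n)\le Kp(y-s_l)$. Adding the two ranges,
\[
i(s_n;F)\le\Lambda_B(s_n)+K_1+K\,i(s_l;F).
\]

\emph{The case $d\ge2$.} Fix $\delta\in(0,1/4)$. Choose $k$ with $|\hat s_k-\theta|\le\delta/4$ and $\delta|s_k|/2\ge B+2$, and put $R=|s_k|+1+B$. Let $s=s_n$, with $n$ so large that $|\hat s-\hat s_k|\le\delta/2$ and $|s|\ge\max\{4R,|s_k|^2\}$. We split $\R^d$ into three regions.

{\bf a)} $y\cdot\hat s\le|s|/2$. Here $|y|\le|y-s|$, so $p(y-s)\le Kp(y)$. The region contributes at most $K\,i(0;F)$, which is finite because $f(x_0)=0$.

{\bf b)} $y\cdot\hat s>|s|/2$ and $\hat y\cdot\hat s\ge\delta$. Here $\hat y\cdot s_k\ge\delta|s_k|/2\ge B+2$, so
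\[
|y-s_k|\le|y|-\hat y\cdot s_k+\frac{|s_k|^2}{2|y|}\le|y|-B-1 .
\]
Thus $|y-u|\le|y-v|$, and $g_F(y)\le L_B(y)+K_1$. The region contributes at most $\Lambda_B(s)+K_1$.

{\bf c)} $y\cdot\hat s>|s|/2$ and $\hat y\cdot\hat s<\delta$. Write $y=r\omega$, where $\omega$ lies in the band $\{0<\omega\cdot\hat s<\delta\}$ of the unit sphere. Compare $y$ with any point $y'=(r+R)\omega'$, where $\omega'$ lies in the cap $\{\omega'\cdot\hat s\ge1/2\}$. We have $|y-u|\le r+R-B\le|y'-v|$, and
\[
|y'-s|^2-|y-s|^2\le2rR+R^2-\tfrac12r|s|-R|s|\le0 .
\]
By M and~\eqref{eq:gU},
\[
p(y-s)\,g_F(y)\le K\,p(y'-s)\,\bigl(L_B(y')+K_1\bigr).
\]
Average over $\omega'$, integrate over $\omega$ and $r$, and use $r^{d-1}\le(r+R)^{d-1}$. The region contributes at most $K\sigma_\delta(\Lambda_B(s)+K_1)$, where $\sigma_\delta$ is the area of the band divided by that of the cap. Since $\sigma_\delta\to0$ as $\delta\to0$, the first claim follows.

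Finally, in region c) we have $|y|\ge2|s|$, so $|y-u|\le3|y-s|$. If G holds, then together with M it gives $g_F(y)\le K_2(1+L(y-s))$, with $K_2$ independent of $n$. The region then contributes at most $K_2(1+H)$.
\end{IEEEproof}

\section{The Karush-Kuhn-Tucker (KKT) Conditions}\label{sc:kkt}

For $\nu>0$ and inputs of finite cost, define
\[
J_\nu(F)=I(F)-\nu\,\E_F[c(X)],\qquad \gamma(\nu)=\sup_FJ_\nu(F)=\sup_{A\ge0}\{C(A)-\nu A\}\ge0 .
\]
The supremum $\gamma(\nu)$ is finite for $\nu>\nu_\infty$. If $\nu$ is a supergradient of $C$ at $A>0$, for instance $\nu=C'(A)$, then $\gamma(\nu)=C(A)-\nu A$. In that case $F$ is optimal at $A$ if and only if it maximizes $J_\nu$ and has cost $A$.

Existence of optimal inputs is known for scalar channels with super-logarithmic costs~\cite{FAfin}. The following version, proved in Appendix~\ref{ap:exist}, includes logarithmic costs.

\begin{lemma}\label{le:exist}
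The function $C$ is continuous at $0$. If $\nu$ is a supergradient of $C$ at $A>0$, then $J_\nu$ has a maximizer. All maximizers have the same output distribution and the same cost. This cost is at most $A$, and it equals $A$ if $\nu>\nu_\infty$.
\end{lemma}

In particular, an optimal input exists whenever $C'(A)>\nu_\infty$. By~\eqref{eq:nuinf} this covers all budgets when $c=\omega(\ln|f|)$. The next lemma is classical (see~\cite{Gal,Smith}), and we include the short proof in the form we need.

\begin{lemma}\label{le:kkt}
If $F$ maximizes $J_\nu$, then
\begin{equation}\label{eq:kkt}
i(f(x);F)\le H+\gamma(\nu)+\nu c(x)\qquad\text{for all }x\in\X .
\end{equation}
Equality holds on a subset $\mathcal S$ of the support of $F$ with $F(\mathcal S)=1$.
\end{lemma}

\begin{IEEEproof}
Let $F_t=(1-t)F+t\delta_x$. Then $I(F_t)\ge(1-t)I(F)+tD(p_{f(x)}\|q_{F_t})$. Since $J_\nu(F_t)\le J_\nu(F)=\gamma(\nu)$, we obtain $i(f(x);F_t)\le H+\gamma(\nu)+\nu c(x)$. Fatou's lemma as $t\downarrow0$ gives~\eqref{eq:kkt}. By~\eqref{eq:Iq}, the two sides of~\eqref{eq:kkt} have the same integral against $F$.
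\end{IEEEproof}

The support of $F$ is compact if and only if $\mathcal S$ is bounded. We also use Verd\'u's formula for the capacity per unit cost~\cite{Verdu}: if $x_0$ is the only zero of $c$, then
\begin{equation}\label{eq:verdu}
C'(0^+)=\sup_{A>0}\frac{C(A)}{A}=\sup_{x\ne x_0}\frac{D(f(x))}{c(x)} .
\end{equation}

\section{Main Results}\label{sc:main}

\begin{theorem}\label{th:main}
If the noise is regular and $0<A<A^*$, then every input that is optimal at $A$ has a compact support. For arbitrary noise, the same conclusion holds whenever $C'(A)>\bar\rho$.
\end{theorem}

\begin{IEEEproof}
Let $\nu=C'(A)$, and suppose that an optimal $F$ has an unbounded support. Choose $x_n\in\mathcal S$ with $|x_n|\to\infty$ such that $s_n=f(x_n)$ converges in direction. Equality in~\eqref{eq:kkt} gives
\begin{equation}\label{eq:contact}
\nu c(x_n)\le i(s_n;F).
\end{equation}
Lemma~\ref{le:basic} then yields $\nu\le\bar\rho$, which proves the second assertion.

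Under S we have $\bar\rho=\rho$ by Lemma~\ref{le:rho}, so $\nu\le\rho$. Under M, Lemma~\ref{le:key} applies because the right-hand side of~\eqref{eq:kkt} is finite. With~\eqref{eq:contact} it gives $\nu\le(1+\epsilon)\limsup_n\Lambda_B(s_n)/c(x_n)$ for all $B$ and $\epsilon$, so again $\nu\le\rho$. In both cases this contradicts $A<A^*$.
\end{IEEEproof}

\subsection{The converse}

The converse needs no regularity.

\begin{theorem}\label{th:converse}
For arbitrary noise and $A>A^*$, no compactly supported input is optimal at $A$.
\end{theorem}

\begin{IEEEproof}
Let $\nu=C'(A)$, so that $\nu\le\rho$. Suppose that $F$ is optimal and compactly supported. Lemma~\ref{le:basic} and~\eqref{eq:kkt} give $\Lambda_B(f(x))\le\nu c(x)+O(1)$ for some $B$. Hence $\nu=\rho$, and $C'(A')=\nu$ for any $A'\in(A^*,A)$. By Lemma~\ref{le:exist} applied at $A'$, every maximizer of $J_\nu$ has cost at most $A'$. But $F$ is a maximizer of cost $A$.
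\end{IEEEproof}

These theorems contain Theorems 1 and 2 of~\cite{FA}. Let $T_{\rm l}\le p\le T_{\rm u}$ be the monotone envelopes used there. Conditions C7 and C8 of~\cite{FA} give $\bar\Lambda_B=O(\ln[1/T_{\rm l}])$, and positivity of $p$ gives $\Lambda_B=\Omega(\ln[1/T_{\rm u}])$. The two hypotheses on the cost in~\cite{FA} therefore imply $\bar\rho=0$ and $\rho=\infty$, respectively. We can now replace them by necessary and sufficient conditions.

\begin{corollary}\label{co:iff}
Let the noise be regular and $c=\omega(\ln|f|)$.
\begin{itemize}
\item[(a)] The optimal inputs are compactly supported at every budget if and only if $\rho=0$. Under G, this is equivalent to $c(x)=\omega(L(f(x)))$.
\item[(b)] Suppose that $x_0$ is the only zero of $c$. The optimal inputs are unbounded at every budget if and only if $D(f(x))\le\rho\,c(x)$ for all $x\ne x_0$.
\end{itemize}
In all other cases covered by (b), $0<A^*<\infty$ unless $\rho=0$.
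\end{corollary}

\begin{IEEEproof}
Here $\nu_\infty=0$, so optimal inputs exist at every budget, and $A^*=\infty$ exactly when $\rho=0$. Also $A^*=0$ exactly when $C'(0^+)\le\rho$. Apply Theorems~\ref{th:main} and~\ref{th:converse}, Lemma~\ref{le:rho}(b) and~\eqref{eq:verdu}.
\end{IEEEproof}

Without G, the function $L(f(x))$ is no longer the correct cut-off rate. Take $\X=\R$ and $f(x)=x$ in the following two examples, both of which satisfy M.
\begin{itemize}
\item Let $p\propto\exp(-e^{y^2})$ and $c=e^{x^2+|x|}-1$, so that $c=\omega(L)$. For $s>0$, the event $N\ge B+1$ shows that $\Lambda_B(s)=\Omega(e^{(s+1)^2})$. Thus $\rho=\infty$, and the support is always unbounded.
\item Let $p\propto\exp(-e^{|y|})$ and $c=e^{|x|}-1$, so that $c=L$. For $|s|>B>1$ we have $\Lambda_B(s)\le e^{|s|-B+1}\,\E e^{|N|}$. Thus $\rho=0$, and the support is always compact.
\end{itemize}

\subsection{At the critical budget}

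Suppose that $0<A^*<\infty$. Then $\rho$ is a supergradient of $C$ at $A^*$, and $C(A)-\rho A$ is strictly increasing on $[0,A^*]$. The maximizers of $J_\rho$ given by Lemma~\ref{le:exist} therefore have cost $A^*$, so an optimal input exists. Let $X^*\sim F^*$ be one, and put $\gamma^*=C(A^*)-\rho A^*$.

\begin{theorem}\label{th:critical}
\emph{(a) Tails lighter than exponential.} Assume M, and also G if $d\ge2$. Suppose that $p>0$ and that $p(y+t\hat y)/p(y)\to0$ as $|y|\to\infty$, for some $t>0$. Then $F^*$ is compactly supported if and only if, for some $B$,
\begin{equation}\label{eq:light}
\Lambda_B(f(x))\le\rho\,c(x)+O(1)\qquad\text{as }|x|\to\infty .
\end{equation}

\emph{(b) Exponential and heavier tails.} Suppose that $L$ is locally bounded. Suppose also that for every unit vector $\theta$ there is $\lambda(\theta)\in\R^d$ such that $L(y)-L(y-u)\to\lambda(\theta)\cdot u$, uniformly for bounded $u$, as $|y|\to\infty$ and $\hat y\to\theta$. Define
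\[
\beta(\theta)=\liminf_{|x|\to\infty,\ f(x)/|f(x)|\to\theta}\ [\rho\,c(x)-D(f(x))],\qquad
\Delta=\gamma^*+\inf_\theta\Bigl\{\beta(\theta)+\ln\E e^{\lambda(\theta)\cdot f(X^*)}\Bigr\}.
\]
Here $\beta(\theta)=+\infty$ if $f$ does not approach the direction $\theta$, and $-\infty+\infty=-\infty$. The support of $F^*$ is compact if $\Delta>0$ and unbounded if $\Delta<0$.
\end{theorem}

Let $\beta=\liminf_{|x|\to\infty}[\rho\,c(x)-D(f(x))]$. In (b), if $\beta=\pm\infty$ then $\Delta=\beta$, and if $\lambda\equiv0$ then $\Delta=\gamma^*+\beta$. In these cases the test does not involve $F^*$.

\begin{IEEEproof}
(a) Necessity follows from Lemma~\ref{le:basic} and~\eqref{eq:kkt}. Conversely, assume~\eqref{eq:light} and put $B'=B+t+1$. For large $|y|$, condition M gives
\[
L_B(y)-L_{B'}(y)\ge L(y-B\hat y)-L(y-(B+t)\hat y)-\ln K\longrightarrow\infty .
\]
Since $L_B\ge L_{B'}$ everywhere, Fatou's lemma and~\eqref{eq:light} show that $\rho\,c(x)-\Lambda_{B'}(f(x))\to+\infty$. If the support were unbounded, \eqref{eq:contact} and Lemma~\ref{le:key} with $\epsilon=0$ would give $\rho\,c(x_n)\le\Lambda_{B'}(s_n)+O(1)$, a contradiction.

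(b) For $R$ with $F^*(|x|\le R)>0$, let
\[
q_R(y)=\int_{|x|\le R}p(y-f(x))\,dF^*(x),\qquad M_R(\theta)=\int_{|x|\le R}e^{\lambda(\theta)\cdot f(x)}\,dF^*(x).
\]
By compactness of the unit sphere, $L(y)-L(y-u)$ is bounded over all $y$ when $u$ is bounded. Hence $\ln(q_R/p)$ is a bounded function. It tends to $\ln M_R(\theta)$ as $|y|\to\infty$ and $\hat y\to\theta$. Since $q_{F^*}\ge q_R$, bounded convergence gives
\begin{equation}\label{eq:tilt}
i(s;F^*)-H\le D(s)-\ln M_R(\theta)+o(1)\qquad\text{as }|s|\to\infty,\ \hat s\to\theta,
\end{equation}
with equality if the support lies in $\{|x|\le R\}$.

If the support is compact, the equality case and~\eqref{eq:kkt} give $\Delta\ge0$. If it is unbounded, take $x_n\in\mathcal S$ tending to infinity with $f(x_n)$ converging in direction to some $\theta$. Equality in~\eqref{eq:kkt}, with~\eqref{eq:tilt}, gives $\gamma^*+\beta(\theta)+\ln M_R(\theta)\le0$. Letting $R\to\infty$ yields $\Delta\le0$.
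\end{IEEEproof}

\subsection{Irregular tails}

It is natural to hope that a critical budget exists for every noise. This is false, even for the linear channel under a power constraint.

\begin{theorem}\label{th:counter}
Let $\X=\R$, $f(x)=x$ and $c(x)=x^2$. There is a positive continuous noise PDF, satisfying conditions C5 to C8 of~\cite{FA}, and there are budgets $0<A_1<A_2$ with the following properties. Every input that is optimal at $A_1$ has an unbounded support. Every input that is optimal at a budget $A\ge A_2$ has a compact support.
\end{theorem}

The proof is in Appendix~\ref{ap:counter}. The noise is a Laplace PDF with deep notches of bounded width. At the budget $A_1$, the notches are aligned so that each new cluster of input points leaves a hole in the output farther out. At large budgets the input is too spread out for this alignment to persist.

\subsection{Discreteness}

\begin{theorem}\label{th:finite}
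Let $d=1$ and $\X=\R$, and assume S and G. Suppose that $p$ extends analytically to a strip $\{|\Im z|<\eta\}$, on which $|p(z)|\le Kp(\Re z)$. Suppose that the restrictions of $f$ and $c$ to $(-\infty,0]$ and to $[0,\infty)$ extend analytically to neighborhoods of these half-lines. If $0<A<A^*$, then every optimal input has finitely many mass points.
\end{theorem}

\begin{IEEEproof}
We follow the analyticity argument of~\cite{Smith,FA}. By Lemma~\ref{le:basic} and G, the function $i(\cdot;F)$ is locally bounded. Fix $z_0$ in the strip and a small $\epsilon>0$. The mean value inequality on discs gives
\[
\int\sup_{|z-z_0|\le\epsilon}|p(y-z)|\;g_F(y)\,dy\le K_\epsilon\int_{|s-\Re z_0|\le2\epsilon}i(s;F)\,ds<\infty .
\]
So $i(\cdot;F)$ extends analytically to the strip, and the difference between the right and left sides of~\eqref{eq:kkt} is analytic on each closed half-line. This difference tends to $+\infty$ as $|x|\to\infty$, by Lemma~\ref{le:basic} and because $C'(A)>\rho=\bar\rho$. It therefore has finitely many zeros.
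\end{IEEEproof}

\section{Applications of the Theorems}\label{sc:apps}

In this section $f(x)=x$, and $\X=\R$ except in the last example. Each cost is of exactly the cut-off order.

\subsection{Gaussian Mixtures}

Let $p$ be a finite mixture of centered Gaussians with at least two different variances, and let $c(x)=x^2$. Denote the largest of the variances by $\sigma^2$, and let $V=\E N^2<\sigma^2$.

\underline{Checking the conditions:} The PDF is unimodal and $L(y)=y^2/(2\sigma^2)+O(1)$. So M, S and G hold, and $\rho=1/(2\sigma^2)$. The strip condition of Theorem~\ref{th:finite} holds for each component, hence for $p$.

\begin{theorem}
For this channel $0<A^*<\infty$. The optimal input has finitely many mass points if $A\le A^*$. If $A>A^*$, it is discrete with an infinite unbounded support.
\end{theorem}

\begin{IEEEproof}
The bound $C(A)\ge\frac12\ln(1+A/V)$~\cite{Shannon} gives $C'(0^+)\ge1/(2V)>\rho>\nu_\infty=0$, so $0<A^*<\infty$. Next,
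\[
\Lambda_2(s)\le\E L(s+N-\hat s)\le\rho(|s|-1)^2+O(1),
\]
so~\eqref{eq:light} holds. Theorems~\ref{th:main} to~\ref{th:critical} show that the support is compact exactly when $A\le A^*$.

As in the proof of Theorem~\ref{th:finite}, $i(\cdot;F)=p*g_F$ is analytic at every budget. If $\mathcal S$ had an accumulation point, $p*g_F$ would be a quadratic polynomial. The function $g_F$ grows at most quadratically by~\eqref{eq:gU}, and the Fourier transform of $p$ is smooth with no zeros. The Fourier transform of $g_F$ would thus be supported at the origin, making $g_F$ a quadratic polynomial and $Y$ Gaussian. By Cram\'er's theorem, that independent summands of a Gaussian variable are Gaussian~\cite{Feller}, $N$ would be Gaussian, which it is not.
\end{IEEEproof}

\underline{Previous work:} Discreteness for such channels was obtained in~\cite{FAA}. The power-constrained mixture is noted in~\cite{FA} as lying outside the reach of the boundedness criteria there.

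\subsection{Generalized Gaussians}

Let $p(y)\propto e^{-|y|^r}$ and $c(x)=|x|^r$, with $r>0$.

\underline{Checking the conditions:} Since $L(y)=|y|^r$, conditions M, S and G hold, and $\rho=1$.

\begin{theorem}
If $r\le2$, the optimal inputs are unbounded at every budget. If $r>2$, then $0<A^*<\infty$, and the optimal inputs are compactly supported exactly when $A\le A^*$.
\end{theorem}

\begin{IEEEproof}
We have $D(s)=\E|s+N|^r-\E|N|^r$. For $r\le2$,
\[
\tfrac12\bigl(|s+N|^r+|s-N|^r\bigr)\le(s^2+N^2)^{r/2}\le|s|^r+|N|^r .
\]
Hence $D\le c$, and Corollary~\ref{co:iff}(b) applies. For $r>2$, $D(s)$ is of order $s^2$ near $0$, so $C'(0^+)=\infty$ and $A^*>0$. Minkowski's inequality gives $\Lambda_B(s)\le(|s|-B+1+\|N\|_r)^r$ for $|s|>B>1$. So~\eqref{eq:light} holds for large $B$.
\end{IEEEproof}

\underline{Previous work:} Capacity bounds for this family, and cases in which Shannon's upper bound is attained, are given in~\cite{DBPS}.

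\subsection{Polynomially-Tailed Distributions}

Let $p$ be positive and continuous with $p(y)=\Theta(|y|^{-1-\alpha})$, $\alpha>0$. This includes the alpha-stable laws with $\alpha<2$ that are not totally skewed. Let $c(x)\sim k\ln|x|$, with $k>0$.

\underline{Checking the conditions:} Conditions S and G hold, and $\rho=(1+\alpha)/k$. By~\eqref{eq:nuinf}, $\nu_\infty\le1/k<\rho$. Thus $A^*<\infty$, and compactly supported inputs are never optimal at large budgets. For Cauchy noise, both $A^*$ and the capacity beyond it can be computed.

\begin{theorem}\label{th:cauchy}
Let $p(y)=1/[\pi(1+y^2)]$ and $c(x)=\ln(1+x^2/\tau^2)$ with $\tau>2$, and put $b=\tau-1$. Then $A^*=2\ln(2b/\tau)$. For $A<A^*$ the optimal input has finitely many mass points. For $A\ge A^*$ it is absolutely continuous with full support, and
\begin{align*}
A&=2\ln(b/\tau)+\psi(\nu)-\psi(\nu-\tfrac12),\\
C(A)&=\nu(A+2\ln\tau)+\ln\frac{b^{1-2\nu}\,\mathrm B(\frac12,\nu-\frac12)}{4\pi},
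\end{align*}
where $\nu\in(\frac12,1]$, $\psi$ is the digamma function and $\mathrm B$ is the beta function.
\end{theorem}

\begin{IEEEproof}
Let $q_\nu(y)=(b^2+y^2)^{-\nu}/Z_\nu$, with $Z_\nu=b^{1-2\nu}\mathrm B(\frac12,\nu-\frac12)$. For $\nu=1$ this is the Cauchy PDF of scale $b$. For $\frac12<\nu<1$, the identity
\[
(b^2+y^2)^{-\nu}=\frac{\sin\pi\nu}{\pi}\int_b^\infty\frac{2t\,(t^2-b^2)^{-\nu}}{t^2+y^2}\,dt
\]
shows that $q_\nu$ is a mixture of Cauchy PDFs of scales $t>b$. In both cases $q_\nu$ is the output of an input $F_\nu$ that mixes Cauchy laws of scales $t-1>0$.

The Poisson integral formula gives $\E\ln(b^2+(x+N)^2)=\ln(\tau^2+x^2)$, and $h(N)=\ln4\pi$. Hence
\[
D(p_x\|q_\nu)=\nu c(x)+2\nu\ln\tau+\ln(Z_\nu/4\pi).
\]
Every input satisfies $I(F)\le\int D(p_x\|q_\nu)\,dF(x)$, with equality for $F_\nu$. So $F_\nu$ maximizes $J_\nu$. Its cost is $-\partial_\nu\ln Z_\nu-2\ln\tau$, which gives the two formulas. As $\nu$ decreases from $1$ to $\frac12$, this cost increases from $2\ln(2b/\tau)$ to infinity. The maximizer is unique by Lemma~\ref{le:exist}, since the characteristic function of $N$ has no zeros.

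Here $\rho=1$. By Lemma~\ref{le:exist}, $1$ is not a supergradient of $C$ at any positive budget below the cost of $F_1$, so this cost is $A^*$. Finally, $|p(z)|\le\frac43p(\Re z)$ for $|\Im z|<\frac12$, and Theorem~\ref{th:finite} applies.
\end{IEEEproof}

\underline{Previous work:} The case $\nu=1$ is the Cauchy input of~\cite{FAC}. Theorem~\ref{th:cauchy} shows that it sits exactly at the critical budget.

\subsection{The First Arrival Position Channel}

In the channel of~\cite{Lee}, $\X=\R^2$ and $c(x)=|x|$. For a drift $u>0$ one has $\nabla L(y)-u\hat y\to0$ and $D(s)=u|s|+2\ln|s|+O(1)$. Hence S holds, $\rho=u$ and $\beta=-\infty$. Corollary~\ref{co:iff} gives $0<A^*<\infty$, and Theorems~\ref{th:main} to~\ref{th:critical} show that the support is bounded exactly when $A<A^*$. This recovers the boundedness criterion of~\cite{Lee}, which also describes the ring structure of the support.

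\section{Conclusion}\label{sc:conc}

For regular noise, boundedness of the capacity-achieving input is decided by comparing two numbers: the slope $C'(A)$ and the tail constant $\rho$. This settles the regime in which the cost grows at the cut-off rate, and shows that the answer there generally depends on the budget. Theorem~\ref{th:counter} shows that no threshold law holds for all noise PDFs.

For regular noise, only the single budget $A=A^*$ can remain undecided. We have not resolved it when $\Delta=0$ in Theorem~\ref{th:critical}(b), or when the tails belong to neither of the two classes in that theorem.

\appendices

\section{Existence of Optimal Inputs}\label{ap:exist}

We prove Lemma~\ref{le:exist}. Suppose that $\gamma(\nu)<\infty$ and that inputs $F_n$ of bounded cost converge weakly to $F$. We first show that
\begin{equation}\label{eq:usc}
\limsup_nJ_\nu(F_n)\le J_\nu(F).
\end{equation}

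Assume to begin with that all $F_n$ are supported in one compact set. Let $r$ be the PDF proportional to $(1+|y|)^{-d-1}$. Then
\[
I(F)=\int\E\ln\frac1{r(f(x)+N)}\,dF(x)-D(q_F\|r)-h(N).
\]
The integrand is continuous in $x$ by A1 and A3. Relative entropy is weakly lower semi-continuous~\cite{Posner}, and so is the cost. This gives~\eqref{eq:usc}.

In general, choose a large $R$ with $F(|x|=R)=0$. Then $\epsilon_n=F_n(|x|>R)$ tends to $\epsilon=F(|x|>R)$, and the conditional laws $F_n^R$ on $\{|x|\le R\}$ converge weakly to $F^R$. Let $h_2$ be the binary entropy function. Conditioning on whether $|X|>R$ gives
\[
J_\nu(F_n)\le h_2(\epsilon_n)+(1-\epsilon_n)J_\nu(F_n^R)+\epsilon_n\gamma(\nu).
\]
By concavity, $(1-\epsilon)I(F^R)\le I(F)$. The compact case therefore yields
\[
\limsup_nJ_\nu(F_n)\le h_2(\epsilon)+\epsilon\gamma(\nu)+I(F)-\nu\int_{|x|\le R}c\,dF,
\]
and~\eqref{eq:usc} follows as $R\to\infty$.

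By A2, inputs of bounded cost form a tight family. Applying~\eqref{eq:usc} to nearly optimal inputs at budgets tending to $0$ gives $C(0^+)=C(0)$.

Now let $\nu$ be a supergradient at $A>0$. Take $F_n$ of cost at most $A$ with $I(F_n)\to C(A)$, and pass to a weak limit $F$. Its cost is at most $A$, and~\eqref{eq:usc} gives $J_\nu(F)=C(A)-\nu A=\gamma(\nu)$. If $\nu>\nu_\infty$, then~\eqref{eq:usc} also gives $J_{\nu'}(F)\ge C(A)-\nu'A$ for $\nu'\in(\nu_\infty,\nu)$. Subtracting shows that the cost of $F$ is at least $A$.

Finally, let $F_1,F_2$ be maximizers, and let $\bar q$ be the output PDF of their average. Then
\[
J_\nu\bigl(\tfrac12F_1+\tfrac12F_2\bigr)=\gamma(\nu)+\tfrac12D(q_{F_1}\|\bar q)+\tfrac12D(q_{F_2}\|\bar q),
\]
so the two outputs coincide. By~\eqref{eq:Iq} the mutual informations are equal, and hence so are the costs. \hfill$\blacksquare$

\section{A Channel Without a Critical Budget}\label{ap:counter}

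We prove Theorem~\ref{th:counter}.

\subsection{The noise}

Let $a_0=0$, $a_1=a$ and $a_k=10^{k-1}a^2$ for $k\ge2$. For each pair $0\le j<k$, place a \emph{notch of generation $k$} centered at $a_k-a_j$. It is \emph{primary} if $j=0$ and \emph{secondary} otherwise. Its half-width is $6$ if it is primary and $v$ if it is secondary. The constant $v\ge6$ is absolute and is fixed below. The number $a$ is chosen last and is large.

A notch is the function that equals $4a_k^2$ within its half-width of the center and decreases linearly to $0$ over one more unit on each side. We use the same word for its support. Let $\phi$ be the sum of all notches, and set
\[
p(y)=Z^{-1}e^{-|y|-\phi(y)},\qquad\text{so that}\qquad L(y)=|y|+\phi(y).
\]

For large $a$ the notches are disjoint, and those of generation $k$ lie in $[0.8a_k,1.1a_k]$. Hence $\phi(y)\le7y^2$ and $1\le Z\le2$. It follows that
\[
p(y)\le e^{-|y|},\qquad \Pr(|N|\le1)>\tfrac12,\qquad \E|N|\le2,\qquad \E N^2\le4,\qquad h(N)\ge0,\qquad H<3 .
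\]
The envelopes of~\cite{FA} satisfy $T_{\rm u}(y)\le e^{-|y|}$, while $\ln[1/T_{\rm l}(y)]$ is $\Theta(y^2)$ at $+\infty$ and $\Theta(|y|)$ at $-\infty$. So conditions C5 to C8 hold.

\subsection{An unbounded optimal input}

We have $D(a)\ge2a^2-3>a^2$, so $C'(0^+)>1$ by~\eqref{eq:verdu}. Since $\nu_\infty=0$, the number $1$ is a supergradient of $C$ at some $A_1>0$. Let $F$ be optimal at $A_1$, and write $g=g_F$ and $i=i(\cdot;F)$. From
\[
0\le\gamma(1)\le\tfrac12\ln\bigl(2\pi e(A_1+4)\bigr)-A_1
\]
we obtain $A_1\le3$ and $\gamma(1)<3$. Thus $F([-3,3])\ge1/2$, and Lemma~\ref{le:kkt} gives
\begin{equation}\label{eq:cx-kkt}
i(x)\le x^2+6\ \text{ for all }x,\qquad i(x)\ge x^2\ \text{ for }x\in\mathcal S .
\end{equation}
By~\eqref{eq:gU} with $U=[-3,3]$,
\begin{equation}\label{eq:cx-g}
g(y)\le4+|y|+\sup_{|u|\le3}\phi(y-u).
\end{equation}

\emph{Step 1: locating the support.} By~\eqref{eq:cx-g}, $g(x+N)\le K_0(1+x^2)(1+N^2)$ with $K_0$ absolute. So there is an absolute constant $W$ such that
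\[
\E\bigl[g(x+N)\,\mathbf 1\{|N|\ge W\}\bigr]\le\tfrac12(1+x^2)\qquad\text{for all }x .
\]
Suppose that $g(y)\le K+|y|$ outside some set $E$. If $x$ is at distance at least $W$ from $E$, then $i(x)\le K+|x|+2+\frac12(1+x^2)$. With~\eqref{eq:cx-kkt}, this shows that
\begin{equation}\label{eq:cx-loc}
\text{every }x\in\mathcal S\text{ is within }W\text{ of }E,\text{ or satisfies }|x|\le1+\sqrt{2K+6}.
\end{equation}
Now fix $b=W+10$ and $v=b+1$, and let $I_k=[a_k-b,a_k+b]$. By~\eqref{eq:cx-g}, we may apply~\eqref{eq:cx-loc} with $K=4$ and $E$ the set of points within distance $3$ of a notch. This gives
\begin{equation}\label{eq:cx-first}
\mathcal S\subset[-5,5]\cup I_1\cup[5a^2,\infty).
\end{equation}

\emph{Step 2: the interval $I_1$ carries mass.} Since $i(a)\le a^2+6$, there is a point $y^*$ with $|y^*-a|\le1$ and $g(y^*)\le3a^2$. We have $L(y^*-x)\ge4a^2$ for $|x|\le5$, because $y^*-x$ lies in the flat part of the first notch. The same bound holds for $x\ge5a^2$, because $|y^*-x|\ge4a^2$. By~\eqref{eq:cx-first},
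\[
e^{-3a^2}\le e^{-g(y^*)}=\int e^{-L(y^*-x)}\,dF(x)\le e^{-4a^2}+F(I_1).
\]
Hence $F(I_1)\ge e^{-4a^2}$.

\emph{Step 3: this mass fills the secondary notches.} Let $y$ be within distance $3$ of the notch centered at $a_k-a_j$, where $1\le j<k$, and let $x\in I_1$. Then $y-x$ is within $v+b+4$ of $a_k-a_j-a$. This number is at distance at least $a$ from every center. For centers of generation $k$, the reason is that $|a_{j'}-a_j-a|\ge a$ for all $j'$. For other generations, the reason is that the number lies in $[0.8a_k,a_k]$.

So $\phi(y-x)=0$, and~\eqref{eq:gU} with $U=I_1$ gives $g(y)\le5a^2+|y|$. We may therefore apply~\eqref{eq:cx-loc} with $K=5a^2$ and $E$ the set of points within distance $3$ of a primary notch. Together with~\eqref{eq:cx-first}, this gives
\[
\mathcal S\subset[-5,5]\cup\bigcup_{k\ge1}I_k .
\]

\emph{Step 4: a bounded input leaves a hole.} Suppose that $\mathcal S$ is bounded. For all large $k$ it is then contained in $[-5,5]\cup I_1\cup\dots\cup I_{k-1}$. If $|y-a_k|\le1$ and $x\in\mathcal S$, then $y-x$ lies in the flat part of a notch of generation $k$. Hence $g(y)\ge4a_k^2$, and $i(a_k)\ge2a_k^2$. This contradicts~\eqref{eq:cx-kkt}, so the support of $F$ is unbounded.

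\subsection{Bounded optimal inputs at large budgets}

The noise is now fixed. Let $T=\{a_j-a_{j'}:j,j'\ge0\}$, and let $F$ be optimal at a large budget $A$. We claim that the support of $F$ contains two points $x,x'$ such that $x-x'$ is farther than $2v+4$ from $T$.

Suppose not. Fix a support point $x'$ with $|x'|\le\sqrt A$, and let $\xi$ be a point of $T$ nearest to $X-x'$. Given $\xi$, the input is confined to an interval of fixed length. So $I(F)\le H(\xi)+O(1)$ as $A\to\infty$, where $H(\xi)$ is the entropy of $\xi$. Since $\sum_{t\in T}(1+|t|)^{-1/2}<\infty$,
\[
H(\xi)\le\tfrac12\,\E\ln(1+|\xi|)+O(1)\le\tfrac14\ln A+O(1).
\]
But a Gaussian input shows that $C(A)\ge\frac12\ln A-O(1)$. This proves the claim for all $A\ge A_2$, with $A_2$ large enough.

Let $U$ and $U'$ be the open unit neighborhoods of $x$ and $x'$. For large $|y|$, the sets $y-U$ and $y-U'$ cannot both meet a notch. Indeed, the two notches would belong to the same generation, and $x-x'$ would be within $2v+4$ of $T$. By~\eqref{eq:gU}, $g_F(y)\le|y|+O(1)$ for all $y$, and so $i(s;F)=O(|s|)$. Since $C'(A)>0$, equality in~\eqref{eq:kkt} fails for all inputs of large magnitude. The support of $F$ is therefore compact. \hfill$\blacksquare$

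\end{document}
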